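# Permanent three-mode chimeras in networks of identical camphor rotors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Four camphor rotors on a square were recently seen to sustain synchronized, antisynchronized and desynchronized pairs together for up to about 150 revolutions. Here, we prove that such three-mode chimeras can last forever among exactly identical rotors. We use the standard model of rigid bodies driven by a diffusing camphor field, in a regime of short diffusion length and large inertia. The result covers elliptical and rectangular rotors, every collision-free spacing and every friction coefficient, and it holds for open sets of parameters and initial data. We show that four rotors are necessary, classify the three-mode arrangements of a square, and prove that all of them occur. On square lattices of any size, we obtain exponentially many coexisting three-mode chimeras, solid synchronized and antisynchronized domains, and states with any prescribed number of frequencies.

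---

Identical oscillators with symmetric coupling need not behave alike. In a chimera state, some of them lock together while others drift [1,2], as has been observed in chemical and mechanical networks [3,4]. In finite networks, however, a chimera may be only a long transient [5], so its permanence requires proof. Ashwin and Burylko proved it for four phase oscillators with a two-harmonic coupling function, which split into an in-phase and an antiphase pair of different frequencies [6]. Inertia provides another route. It allows chimeras of three units [7] and solitary states [8,9], and Berner, Yanchuk and Schöll used it to combine clusters of different sizes into multifrequency states [10].

Camphor rotors are a simple physical setting for these questions. Three pinned ribbons display a two-mode chimera-like state, which was reproduced numerically with a Yukawa interaction [11]. Following theoretical work on chimeras with more than two domains [12], Sarkar *et al.* [13] placed four elliptical rotors on a square. They found one synchronized, one antisynchronized and two desynchronized sides, lasting for 40 to 150 cycles. Their study contains no dynamical model, and its rotors could be only nominally identical. It therefore leaves open whether the state is a transient or a product of imperfections. The authors also suggested that rectangular rotors would behave similarly, and they did not observe runs with two rotors turning each way.

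In this Letter, we prove that permanent three-mode chimeras exist for exactly identical rotors, in a model that retains the full camphor field and its memory. The proof covers both shapes, every arrangement that a square admits, and arrays of arbitrary size. To our knowledge, no chimera had previously been established in such a model. The mechanism is that diffusion delays the interaction, so that each locked bond slows its rotors down. Groups with different numbers of bonds per rotor then turn at different speeds, and inertia keeps them from capturing one another.

We identify the water surface with the complex plane. A rotor is a bounded region with piecewise smooth boundary, symmetric about the real axis and pivoted at the origin. Let $s$ be its indicator function and $a$ its largest distance from the pivot. We assume that it has a tip, in the sense that

$$
\rho(r):=\int_0^{2\pi}s(re^{i\varphi})\cos\varphi\,d\varphi\sim\rho_0(a-r)^\nu\qquad(r\uparrow a) \tag{1}
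$$

for some $\rho_0\neq0$ and $\nu\ge0$. An ellipse pivoted off-center on its major axis has $\nu=1/2$, and a rectangle pivoted in the same way has $\nu=1$.

The pivots $z_1,\dots,z_N$ are sites of a square lattice of spacing $L$, with gap $g=L-2a>0$. This includes the geometry of Ref. [13], where $L=5.5$ cm and $a=2.6$ cm. With $s_j(z,\theta)=s(e^{-i\theta}(z-z_j))$, the concentration $u$ and the angles $\theta_i$ obey the standard constant-supply model [14,15]

$$
\begin{aligned}
\partial_tu&=\ell^2\nabla^2u-u+\sum_js_j(z,\theta_j),\\
M\ddot\theta_i&=-\eta\dot\theta_i-\frac{\partial}{\partial\theta_i}\int s_i(z,\theta_i)\,u(z,t)\,d^2z .
\end{aligned} \tag{2}
$$

Here $\ell$ is the diffusion length, $M$ the moment of inertia and $\eta>0$ the friction coefficient. The last term is the Marangoni torque. We fix the shape, $L$ and $\eta$ throughout. Constants may depend on them, but never on $\ell$, $M$ or $N$.

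An isolated rotor turning uniformly at speed $\omega$ feels the torque

$$
\Gamma(\omega)=\omega\sum_{n\in\mathbb Z}\int\frac{n^2|\hat s_n(k)|^2\,d^2k}{(1+\ell^2|k|^2)^2+n^2\omega^2}, \tag{3}
$$

where $\hat s_n$ is the $n$th angular harmonic of the unitary Fourier transform of $s$ (see the Supplemental Material). For $\omega>0$, the ratio $\Gamma/\omega$ has negative derivative and decreases to zero. Both the ratio and its derivative are continuous down to $\ell=0$. At $\ell=0$ the ratio diverges as $\omega\to0$, because the angular jumps of $s$ make $\sum n^2\|\hat s_n\|^2$ infinite. Thus, for small $\ell$, the balance $\Gamma(\omega)=\eta\omega$ has a unique positive root, which we call $\omega$ from now on. This root and the effective damping $\gamma=\eta-\Gamma'(\omega)$ are continuous in $\ell$, with positive limits as $\ell\to0$.

Let $\sigma_i=\pm1$ be the sense of rotation of rotor $i$, and put $\psi_i=\sigma_i\theta_i=\omega t+\phi_i$. Two rotors are *locked* if $\psi_i-\psi_j$ stays bounded. A locked pair is *synchronized* if its senses agree and *antisynchronized* if they differ. Any other pair is *desynchronized*. As in Ref. [13], a *three-mode chimera* has nearest-neighbor pairs, or bonds, of all three kinds. We call it *permanent* if it holds for all $t\ge0$ on a nonempty open set of initial angles, velocities and bounded continuous fields, in the supremum norm.

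The *offset* of a synchronized bond is the distance of $\theta_i-\theta_j$ from $0$ modulo $2\pi$. That of an antisynchronized bond is the distance of $\theta_i+\theta_j$ from $2\beta$, where $\beta\in\{0,\pi/2\}$ is the direction of the bond. At zero offset, the Lissajous plots of the sines and of the cosines lie on the same diagonal in the first case, and on opposite diagonals in the second.

**Proposition.** *A three-mode chimera needs at least four rotors. On a square, it has exactly one synchronized and one antisynchronized side. If these sides are adjacent, the senses split 3:1 or 2:2. If they are opposite, the senses split 3:1.*

*Proof.* Locking is an equivalence relation. Two locked pairs among three rotors, or three locked sides of a square, would therefore lock every rotor. If the two locked sides are adjacent, their three rotors have senses $(\sigma,\sigma,-\sigma)$, and the fourth sense is free. If they are opposite, the senses are $(\sigma,\sigma)$ and $(+,-)$. ∎

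The state displayed in Ref. [13] is adjacent, with a 3:1 split. To state our results, we define

$$
\kappa=\frac{\sqrt{1+i\omega}}{\ell},\qquad \vartheta=\arg\kappa\in(0,\pi/4),\qquad q=\int_0^a\rho(r)I_1(\kappa r)\,r\,dr,
$$

$$
Z_+=\frac{q^2K_0(\kappa L)}{\pi\ell^2}=Je^{-i\alpha},\qquad Z_-=\frac{q^2K_2(\kappa L)}{\pi\ell^2},\qquad m=\frac{MJ}{\gamma^2}, \tag{4}
$$

where $I_n$ and $K_n$ are modified Bessel functions. The numbers $J=|Z_+|$, $\alpha$ and $m$ will be the coupling strength, the phase lag and the reduced inertia. The large-argument Bessel expansions and Watson's lemma [16], applied with Eq. (1), give

$$
Z_+\sim C\ell^{-2}\kappa^{-2\nu-7/2}e^{-\kappa g},\qquad \frac{Z_-}{Z_+}=1+\frac{2}{\kappa L}+O(\ell^2) \tag{5}
$$

as $\ell\to0$, with $C>0$. Hence $J$ is positive and exponentially small, while $\alpha=g\,\mathrm{Im}\,\kappa+O(1)$ is continuous and unbounded. Every lag modulo $2\pi$ is therefore attained at arbitrarily small $\ell$.

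**Theorem 1.** *Fix a compact interval $\mathcal I\subset(0,\pi/3)$. There are $c_1,c_2>0$ such that the following holds whenever $\ell$ is small enough, $\alpha\in\mathcal I$ modulo $2\pi$, and $\ell^{-c_1}<m<e^{c_2/\ell}$. On the square, every arrangement and choice of senses allowed by the Proposition is realized by a permanent three-mode chimera of Eq. (2).*

*(a) In the adjacent arrangement, both offsets equal $\arctan(\frac13\tan\alpha)+O(\ell)$. The lone rotor is faster than the others by*

$$
\frac J\gamma\left[\frac{2\sin2\alpha}{\sqrt{1+8\cos^2\alpha}}+O(\ell)\right]. \tag{6}
$$

*(b) In the opposite arrangement, both offsets are at most $m^{-2/3}$. The synchronized pair is faster than the antisynchronized one by*

$$
\frac J\gamma\left[\frac{2\sin(\alpha+\vartheta)}{|\kappa|L}+O(\ell^2)\right]. \tag{7}
$$

For larger arrays, a *domain* is a connected set of sites together with all the bonds between them. Its *mean degree* is twice its number of bonds divided by its number of sites. A domain is *admissible* in either of two cases:

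- it is a tree;
- its graph Laplacian has simple spectrum, and each of its cycles contains an even number of vertical bonds joining opposite senses.

**Theorem 2.** *For every integer $n\ge1$ and every $\varepsilon_0>0$, there is a nonempty open set of parameters $(\ell,M)$ with the following property. Take any finite array, any senses, and any partition into admissible domains of at most $n$ sites in which adjacent domains have different mean degrees. Then, permanently, every bond inside a domain is locked with offset below $\varepsilon_0$, and rotors in domains of different mean degrees are desynchronized.*

Both theorems follow from two lemmas, which are proved in the Supplemental Material. The first eliminates the field, with an error that does not grow in time. Its starting point is the formal phase reduction of Kitahata and Koyano [17], who found the distance-dependent lag for two overdamped point-like rotors. We use the slow time $T=Jt/\gamma$, denote $T$-derivatives of the variables by primes, and write $j\sim i$ for nearest neighbors.

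**Lemma 1.** *Let $\ell$ be small and $m\ge1$. Suppose that the initial field is uniformly within $J^2$ of the field the rotors would have produced by turning at their initial velocities for all $t<0$. As long as $\max_i|\phi_i'|\le10$, there are functions $v_i$ such that*

$$
\phi_i'=v_i+d_i,\qquad mv_i'=-v_i+\sum_{j\sim i}H_{ij}(\phi_j-\phi_i)+\tilde d_i, \tag{8}
$$

*where $|d_i|,|\tilde d_i|\le e^{-c/\ell}$ for a constant $c>0$, and*

$$
H_{ij}(x)=\chi_{ij}\,J^{-1}\,\mathrm{Im}\big(Z_{\sigma_i\sigma_j}e^{ix}\big). \tag{9}
$$

*Here $\chi_{ij}=-1$ on vertical bonds joining opposite senses, and $\chi_{ij}=1$ otherwise.*

The second lemma shows that domains which are stable in isolation survive side by side. Suppose that each domain $D$ of a partition has phases $\phi_i^*$ and a frequency $\Omega_D$ satisfying

$$
\sum_{j\sim i,\ j\in D}H_{ij}(\phi_j^*-\phi_i^*)=\Omega_D\qquad(i\in D), \tag{10}
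$$

and define its stiffness matrix by

$$
(A_Dx)_i=\sum_{j\sim i,\ j\in D}H_{ij}'(\phi_j^*-\phi_i^*)\,(x_i-x_j).
$$

We call $\Omega_D-\Omega_E$ a *beat* when $D$ and $E$ are distinct adjacent domains.

**Lemma 2.** *There is a universal constant $p$ with the following property. Let the $H_{ij}$ in Eq. (8) be any first-harmonic sinusoids of amplitude at most 2. Suppose that, for some $\Lambda\ge2$:*

*(i) each $A_D$ equals $Q\,\mathrm{diag}(0,\lambda_1,\lambda_2,\dots)\,Q^{-1}$, with $Q$ real, $\|Q^{\pm1}\|_\infty\le\Lambda$ and all $\lambda_k\ge1/\Lambda$;*

*(ii) every beat, and every nonzero sum of two beats, has modulus at least $1/\Lambda$;*

*(iii) $m\ge\Lambda^p$, and $|d_i|,|\tilde d_i|\le m^{-2}$ as long as $\max_i|\phi_i'|\le10$.*

*Then there is a nonempty open set of $(\phi(0),\phi'(0))$, independent of the remainders, on which*

$$
|\phi_i'-\Omega_D|\le m^{-3/4},\qquad|\phi_i-\phi_j-\phi_i^*+\phi_j^*|\le m^{-2/3} \tag{11}
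$$

*for every domain $D$, all $i,j\in D$ and all $T\ge0$.*

The reference field in Lemma 1 depends continuously on the initial angles and velocities. Together, the lemmas therefore give an open set of initial data for the full system (2).

Inside an admissible domain, the product of the signs $\chi_{ij}$ around every cycle is $1$. We can thus make all these signs positive by adding $\pi$ to suitable phases, much as is done for micromotor lattices in Ref. [18]. After this shift, the offset of a bond is the distance of $\phi_j-\phi_i$ from $0$ modulo $2\pi$.

*Proof of Theorem 1.* In case (a), the domains are a single rotor, for which $\Omega=0$, and a chain of three. By Eq. (5), $H_{ij}(x)=\sin(x-\alpha)+O(\ell)$ on the chain. First omit the $O(\ell)$ term, and let $x$ be the phase of the middle rotor minus that of either end. Equation (10) reads $\sin(x-\alpha)=-2\sin(x+\alpha)=\Omega$. With $R=\sqrt{1+8\cos^2\alpha}$, it has the solution

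$$
\cos x=\frac{3\cos\alpha}{R},\qquad\sin x=-\frac{\sin\alpha}{R},\qquad\Omega=-\frac{2\sin2\alpha}{R}.
$$

The eigenvalues of $A_D$ are $0$ and

$$
\cos(x-\alpha)=\frac{4\cos^2\alpha-1}{R},\qquad\cos(x-\alpha)+2\cos(x+\alpha)=R .
$$

On $\mathcal I$, the last two are positive and distinct, and $\Omega\ne0$. By the implicit function theorem, the solution and its simple real eigenvalues persist, with changes $O(\ell)$, when the omitted term is restored. The only beats are $\pm\Omega$. Conditions (i) and (ii) thus hold with a constant $\Lambda$.

In case (b), each pair solves Eq. (10) with zero offset. Its frequency is $\mathrm{Im}\,Z_\pm/J$, and its nonzero eigenvalue is $2\,\mathrm{Re}\,Z_\pm/J=2\cos\alpha+O(\ell)$. By Eq. (5), the beats are plus and minus

$$
\frac{\mathrm{Im}(Z_+-Z_-)}{J}=\frac{2\sin(\alpha+\vartheta)}{|\kappa|L}+O(\ell^2).
$$

Since $\sin(\alpha+\vartheta)$ is bounded away from zero, (i) and (ii) hold with $\Lambda=O(1/\ell)$.

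In both cases, condition (iii) holds for small $\ell$ with $c_1=p+3$ and $c_2=c/2$. Equation (11) then gives the stated offsets and speeds. ∎

*Proof of Theorem 2.* Consider first the coupling $\sin(x-\alpha_0)$ on a domain $D$. At $\alpha_0=0$, Eq. (10) has the solution $\phi^*=0$, $\Omega_D=0$, and $A_D$ is the graph Laplacian. Since $D$ is connected, the implicit function theorem, with one phase fixed, continues this solution to small $\alpha_0$ with $\phi^*=O(\alpha_0)$. Summing Eq. (10) over $D$ gives

$$
\Omega_D=-\frac{2\sin\alpha_0}{|D|}\sum_{\text{bonds}}\cos(\phi_j^*-\phi_i^*)=-\bar k_D\,\alpha_0+O(\alpha_0^3), \tag{12}
$$

where $\bar k_D$ is the mean degree. Different mean degrees therefore give different frequencies for small $\alpha_0>0$.

The coefficients $a_{ij}=\cos(\phi_j^*-\phi_i^*-\alpha_0)$ are positive. On a tree, we can choose weights $e_i>0$, one site at a time, such that $e_ia_{ij}=e_ja_{ji}$. Then $A_D$ is self-adjoint in the weighted scalar product, with quadratic form $\sum_{\text{bonds}}e_ia_{ij}(x_i-x_j)^2$. If instead the Laplacian has simple spectrum, its eigenvalues stay simple and real under a small real perturbation, and $0$ remains one of them. In both cases $A_D$ is diagonalizable, with a simple zero eigenvalue and all others positive.

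There are finitely many graphs with at most $n$ sites. One small $\alpha_0>0$ therefore works for all the domains, with $|\phi_i^*-\phi_j^*|<\varepsilon_0/2$. Likewise, one $\Lambda$ satisfies (i) and (ii), even if the frequency differences of all domains with different mean degrees are counted as beats. We enlarge $\Lambda$ so that $m>\Lambda^p$ implies $m^{-2/3}<\varepsilon_0/2$ and $2m^{-3/4}<1/\Lambda$.

Now take $\Lambda^p<m<2\Lambda^p$. Replacing Eq. (9) by $\chi_{ij}\sin(x-\alpha_0)$ adds $O(\ell+|e^{i\alpha}-e^{i\alpha_0}|)$ to $\tilde d_i$. Condition (iii) thus holds when $\ell$ is small and $\alpha$ is close to $\alpha_0$ modulo $2\pi$. By Eq. (5), these requirements define a nonempty open set of $(\ell,M)$, independent of the array. Equation (11) completes the proof. ∎

The desynchronized pairs of both theorems also pass the Lissajous test of Ref. [13]. By Eq. (11), their phase difference moves monotonically through all values modulo $2\pi$, changing by only $O(J)$ per revolution. Hence $(\theta_i,\theta_j)$ comes within $O(J)$ of every point of the torus, and both plots fill the square to exponentially fine resolution.

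Theorem 2 has three consequences for large arrays. First, a tree with $k$ sites has mean degree $2-2/k$. Stacking rows of lengths $1,2,\dots,n$ therefore produces $n$ mutually desynchronized domains, for any $n$.

Second, the number of chimeras grows exponentially at fixed parameters. Take a rectangular array of even height whose width is a multiple of 21. Cut the even rows into segments of lengths $1,2,1,2,\dots$ and the odd rows into segments of lengths $3,4,3,4,\dots$. This gives $11N/21$ locked bonds, and all other bonds are desynchronized. The locked bonds form a forest, so the senses can be chosen to make each of them synchronized or antisynchronized independently. At least $2^{11N/21}-2$ distinct three-mode patterns thus coexist.

Third, the coherent domains can be solid blocks of arbitrary size. Let $n_1\ge7$ be prime, and let $n_2\geq2$ not be a multiple of $n_1$. An $n_1\times n_2$ block has Laplacian eigenvalues

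$$
4-2\cos(\pi k/n_1)-2\cos(\pi l/n_2),\qquad 0\le k<n_1,\quad 0\le l<n_2 .
$$

A repeated eigenvalue would put $\cos(\pi k/n_1)-\cos(\pi\tilde k/n_1)$, for some $k\ne\tilde k$, in the cyclotomic fields of the coprime orders $n_1$ and $2n_2$. This number would then be rational, giving a nontrivial rational relation among at most five $n_1$th roots of unity. That is impossible, because any $n_1-1$ of these roots are linearly independent over $\mathbb Q$.

The block is therefore admissible with uniform senses, and also with checkerboard senses, since every cycle has an even number of vertical bonds. Its mean degree $4-2/n_1-2/n_2$ exceeds that of any tree. So a synchronized block, an antisynchronized block with a different $n_2$, and a region cut into segments as above can coexist permanently.

In conclusion, three-mode chimeras of camphor rotors need be neither transients nor effects of imperfections. They exist in the standard field model for ellipses and rectangles alike, from the minimum of four rotors up to arbitrarily large arrays. Theorem 1 also predicts a chimera with two rotors turning each way, and one whose locked pairs occupy opposite sides, with the frequency splittings of Eqs. (6) and (7).

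These results are not a quantitative fit of the experiment. We require a diffusion length short compared with the gap and an inertia exponentially large in $1/\ell$, whereas typical diffusion lengths are tens of millimeters [17]. The model omits depletion and explicit hydrodynamics. We prove drift rather than chaos, and we do not estimate how often random initial data lead to these states. Finally, Ref. [13] describes an antisynchronized pair whose tips approach each other, which is offset $\pi$ in our convention. Replacing $\alpha$ by $\alpha+\pi$ in Theorem 1 produces that relation, but it also shifts the synchronized pair by half a turn. Whether Eq. (2) can combine offsets $0$ and $\pi$ on adjacent sides remains open.

*Data availability.* This work is analytical, and no data were generated.

---

**Supplemental Material**

*Memory representation and Eq. (3).* Define

$$
G_\tau(z)=\frac{e^{-\tau-|z|^2/(4\ell^2\tau)}}{4\pi\ell^2\tau},\qquad
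W_{ij}(\theta,\tilde\theta,\tau)=\iint s_i(z,\theta)\,G_\tau(z-\tilde z)\,s_j(\tilde z,\tilde\theta)\,d^2z\,d^2\tilde z .
$$

Extend each $\theta_j$ to negative times at its initial velocity. The reference field of Lemma 1 is

$$
u^*=\sum_j\int_0^\infty G_\tau*s_j(\cdot,\theta_j(-\tau))\,d\tau .
$$

By Duhamel's formula, the Marangoni torque on rotor $i$ is

$$
-\sum_j\int_0^\infty\partial_\theta W_{ij}\big(\theta_i(t),\theta_j(t-\tau),\tau\big)\,d\tau \tag{S1}
$$

plus the torque of $G_t*(u(\cdot,0)-u^*)$. The derivative $\partial_\theta s_i$ is a measure with bounded density on the rotor's boundary, so this extra torque is $O(J^2e^{-t})$ under the hypothesis of Lemma 1. For the same reason, at fixed $\ell$ the kernels in Eq. (S1) are Lipschitz in the angles, with constants of order $\tau^{-1/2}e^{-\tau}$. These are integrable, so the resulting Volterra system has a unique global solution.

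By Plancherel's theorem, $W_{ii}=w(\theta-\tilde\theta,\tau)$, where

$$
w(\Delta,\tau)=\sum_n\cos(n\Delta)\int|\hat s_n(k)|^2e^{-(1+\ell^2|k|^2)\tau}\,d^2k .
$$

Evaluating $\Gamma(\omega)=-\int_0^\infty\partial_\Delta w(\omega\tau,\tau)\,d\tau$ gives Eq. (3). Differentiating that formula shows that $|\Gamma''(\omega)|\le2\|s\|_2^2/\omega^3$.

*Proof of Lemma 1.* Put $g_{ij}=|z_i-z_j|-2a$, $\delta_{ij}=e^{-g_{ij}/(2\ell)}$ and $\delta=e^{-g/(2\ell)}$. Then $\sum_{j\ne i}\delta_{ij}=O(\delta)$ uniformly in the array, and $J=O(\delta^2)$ by Eq. (5).

We begin with bounds on the kernels. Since $\|\nabla^kG_\tau\|_1\le C(\ell^2\tau)^{-k/2}e^{-\tau}$, we have

$$
|\partial_\Delta^2w|\le C\ell^{-2}(1+\tau^{-1})e^{-\tau}. \tag{S2}
$$

For $|z|\ge g$ and $k\le2$,

$$
|\nabla^kG_\tau(z)|\le Ce^{-\tau-|z|^2/(8\ell^2\tau)}\le Ce^{-\tau/2-|z|/(2\ell)}.
$$

Thus, for $j\ne i$, $W_{ij}$ and its first two angular derivatives are $O(\delta_{ij}e^{-\tau/2})$.

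Next we remove the memory. By hypothesis, $\dot\phi_j=O(J)$ at all earlier times, so that

$$
\psi_j(t)-\psi_j(t-\tau)=\omega\tau+O(J\tau).
$$

Multiply the equation of rotor $i$ by $\sigma_i$. By Eq. (S2), its self-torque and its friction cancel up to $O(\ell^{-2}J)$, while the other rotors contribute $O(\delta)$. Since $1/M\le J/\gamma^2$, it follows that $\ddot\psi_i=O(J\delta)$. This gives the sharper estimate

$$
\psi_i(t)-\psi_i(t-\tau)=\dot\psi_i(t)\,\tau+O(J\delta\tau^2).
$$

Using Eq. (S2) again, the self-torque equals $\Gamma(\dot\psi_i)+O(\ell^{-2}J\delta)$. Moreover, $\Gamma(\dot\psi_i)-\eta\dot\psi_i=-\gamma\dot\phi_i+O(J^2)$. In the mutual terms, replacing $\psi_j(t-\tau)$ by $\psi_j(t)-\omega\tau$ costs $O(J\delta)$. Therefore

$$
M\ddot\phi_i=-\gamma\dot\phi_i+\sum_{j\ne i}F_{ij}(\psi_i,\psi_j)+O(\ell^{-2}J\delta), \tag{S3}
$$

where

$$
F_{ij}=-\partial_{\psi_i}U_{ij},\qquad U_{ij}=\int_0^\infty W_{ij}\big(\sigma_i\psi_i,\sigma_j(\psi_j-\omega\tau),\tau\big)\,d\tau .
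$$

We now remove the fast rotation by a near-identity change of variables, as in classical averaging [19]. Set

$$
\bar F_{ij}=\int_0^{2\pi}F_{ij}(\psi_i+\varphi,\psi_j+\varphi)\frac{d\varphi}{2\pi},\qquad
P_{ij}=\int_0^{2\pi}(\varphi-\pi)F_{ij}(\psi_i+\varphi,\psi_j+\varphi)\frac{d\varphi}{2\pi}.
$$

The function $P_{ij}$ and its first derivatives are $O(\delta_{ij})$. Integration by parts gives $(\partial_{\psi_i}+\partial_{\psi_j})P_{ij}=F_{ij}-\bar F_{ij}$, so $\dot P_{ij}=\omega(F_{ij}-\bar F_{ij})+O(J\delta_{ij})$. The variable

$$
v_i=\frac\gamma J\Big(\dot\phi_i-\frac1{M\omega}\sum_{j\ne i}P_{ij}\Big)
$$

therefore satisfies

$$
\phi_i'=v_i+O(\delta),\qquad mv_i'=-v_i+J^{-1}\sum_{j\ne i}\bar F_{ij}+O(\ell^{-2}\delta). \tag{S4}
$$

It remains to compute $\bar F_{ij}$. Write $s_j(z,\sigma_j\psi)=\sum_nS_j^n(z)e^{in\psi}$ and $\kappa_n=\sqrt{1+in\omega}/\ell$. Since

$$
\int_0^\infty G_\tau(z)e^{-in\omega\tau}d\tau=\frac{K_0(\kappa_n|z|)}{2\pi\ell^2},
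$$

we obtain $\bar F_{ij}=\sum_nin\,U_{ij}^n\,e^{in(\phi_j-\phi_i)}$, with

$$
U_{ij}^n=\frac1{2\pi\ell^2}\iint\overline{S_i^n(z)}\,K_0(\kappa_n|z-\tilde z|)\,S_j^n(\tilde z)\,d^2z\,d^2\tilde z .
$$

The bounds $|S_j^n|\le1$ and $|K_0(\zeta)|\le K_0(\mathrm{Re}\,\zeta)$ give $|U_{ij}^n|\le C\ell^{-2}e^{-g_{ij}\mathrm{Re}\,\kappa_n}$. The quantity $\mathrm{Re}\sqrt{1+in\omega}$ increases strictly with $|n|$ and grows like $\sqrt{|n|}$. Also, $g_{ij}\ge g+(\sqrt2-1)L$ for non-neighbors. By Eq. (5), all terms other than $|n|=1$, $j\sim i$ thus add up to $O(Je^{-c/\ell})$ for some $c>0$, uniformly in the array.

Finally, mirror symmetry gives $S_j^1(z_j+re^{i\varphi})=\rho(r)e^{-i\sigma_j\varphi}/(2\pi)$. Let $\partial_1,\partial_2$ be the Cartesian derivatives. If $\nabla^2f=\kappa^2f$ on the disk swept by rotor $j$, the first angular harmonic of $f$ is

$$
\frac2\kappa I_1(\kappa r)(\cos\varphi\,\partial_1+\sin\varphi\,\partial_2)f(z_j).
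$$

Hence $\int S_j^1f\,d^2z=(q/\kappa)(\partial_1-i\sigma_j\partial_2)f(z_j)$. Applying this identity in both variables yields

$$
U_{ij}^1=-\frac{q^2}{2\pi\ell^2\kappa^2}(\partial_1+i\sigma_i\partial_2)(\partial_1-i\sigma_j\partial_2)K_0(\kappa|z|)\Big|_{z=z_i-z_j}.
$$

For neighbors with equal senses, the derivatives give $\kappa^2K_0(\kappa L)$. For opposite senses, they give $\kappa^2e^{2i\sigma_i\beta}K_2(\kappa L)$. In both cases $U_{ij}^1=-\chi_{ij}Z_{\sigma_i\sigma_j}/2$, so the terms $n=\pm1$ add up to $JH_{ij}(\phi_j-\phi_i)$. Inserting this into Eq. (S4), and decreasing $c$ if necessary, proves the lemma. ∎

*Proof of Lemma 2.* Put $\epsilon=1/m$. In this proof, $O(\cdot)$ refers to the maximum norm, with constants bounded by a universal power of $\Lambda$. Each site has at most four neighbors, so no estimate involves $N$.

For $i\in D$, set $x_i=\phi_i-\phi_i^*-\Omega_DT$ and $y_i=v_i-\Omega_D$. Let $A$ be the block-diagonal matrix with blocks $A_D$. Let $h(x,T)$ collect the coupling terms of the bonds between different domains. At fixed $x$, each component of $h$ is a sum of at most four sinusoids in $T$, whose frequencies are beats. By (ii), it has zero-mean antiderivatives $h_1$ and $h_2$, with $\partial_Th_1=h$ and $\partial_Th_2=h_1$. These are $O(1)$, together with their first two $x$-derivatives.

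We take initial data in the open set

$$
\|x(0)\|<\epsilon,\qquad\|x'(0)-\epsilon h_1(0,0)\|<\epsilon^{3/2}. \tag{S5}
$$

For large $p$, the inequalities (11) are strict at $T=0$. Consider the maximal interval on which they hold. There $|\phi_i'|\le9$, because $|\Omega_D|\le8$, so the remainders are at most $\epsilon^2$. Also, $x'$ and $y$ are $O(\epsilon^{3/4})$, and $Ax=O(\epsilon^{2/3})$. Expanding the internal coupling about Eq. (10) gives

$$
x'=y+O(\epsilon^2),\qquad y'=\epsilon(-y-Ax+h)+O(\epsilon^{7/3}).
$$

Define

$$
\tilde y=y-\epsilon h_1,\qquad X=x-\epsilon h_2,\qquad Y=\tilde y+\epsilon(\partial_xh_2)\tilde y .
$$

Differentiating the first of these, we find

$$
\tilde y'=-\epsilon(y+Ax)-\epsilon(\partial_xh_1)y+O(\epsilon^{7/3}),
$$

and in particular $\tilde y'=O(\epsilon^{5/3})$. Consequently, $Y'=\tilde y'+\epsilon(\partial_xh_1)\tilde y+O(\epsilon^{5/2})$. Substituting $x=X+\epsilon h_2$ and $y=Y+\epsilon h_1+O(\epsilon^{7/4})$ leads to

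$$
X'=Y+O(\epsilon^{7/4}),\qquad Y'=-\epsilon Y-\epsilon AX+\epsilon^2b+O(\epsilon^{7/3}), \tag{S6}
$$

where $b=-h_1-Ah_2-(\partial_xh_1)h_1$. The frequencies of $b(x,T)$ are beats and sums of two beats. By (ii), we can write $b=b_0(x)+\partial_Tb_1(x,T)$, where $b_0$, $b_1$ and their $x$-derivatives are $O(1)$.

We now apply $Q^{-1}$ in each domain and treat one eigencomponent at a time, keeping the same letters. For the zero eigenvalue, Eq. (S6) gives $Y'=-\epsilon Y+O(\epsilon^2)$. Since $Y(0)=O(\epsilon^{3/2})$ by Eq. (S5), we have $Y=O(\epsilon)$ on the whole interval.

For an eigenvalue $\lambda\ge1/\Lambda$, put $\xi=X-\epsilon b_0/\lambda$ and $\zeta=Y-\epsilon^2b_1$. Then

$$
\xi'=\zeta+O(\epsilon^{7/4}),\qquad\zeta'=-\epsilon\zeta-\epsilon\lambda\xi+O(\epsilon^{7/3}).
$$

Let $\mu=-\epsilon/2+i\sqrt{\epsilon\lambda-\epsilon^2/4}$ and $\Xi=\zeta-\bar\mu\xi$. As $|\mu|=O(\epsilon^{1/2})$, we obtain

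$$
\Xi'=\mu\,\Xi+O(\epsilon^{9/4}),\qquad\Xi(0)=O(\epsilon^{3/2}).
$$

Since $\mathrm{Re}\,\mu=-\epsilon/2$, it follows that $\Xi=O(\epsilon^{5/4})$ on the whole interval. Taking imaginary and real parts gives $\xi=O(\epsilon^{3/4})$ and $\zeta=O(\epsilon^{5/4})$.

The zero eigenvector is constant on its domain, so it does not affect internal phase differences. Returning to the original variables, we conclude that

$$
\|x'\|\le\Lambda^{p_0}\epsilon,\qquad|x_i-x_j|\le\Lambda^{p_0}\epsilon^{3/4}\qquad(i,j\in D),
$$

with a universal $p_0$. For sufficiently large $p>12p_0$, these bounds are strictly smaller than $\epsilon^{3/4}$ and $\epsilon^{2/3}$, respectively. By continuity, the interval on which Eq. (11) holds cannot have a finite endpoint. ∎

---

[1] Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. **5**, 380 (2002).

[2] D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. **93**, 174102 (2004).

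[3] M. R. Tinsley, S. Nkomo and K. Showalter, Nat. Phys. **8**, 662 (2012).

[4] E. A. Martens, S. Thutupalli, A. Fourrière and O. Hallatschek, Proc. Natl. Acad. Sci. USA **110**, 10563 (2013).

[5] M. Wolfrum and O. E. Omel'chenko, Phys. Rev. E **84**, 015201 (2011).

[6] P. Ashwin and O. Burylko, Chaos **25**, 013106 (2015).

[7] Y. Maistrenko, S. Brezetsky, P. Jaros, R. Levchenko and T. Kapitaniak, Phys. Rev. E **95**, 010203 (2017).

[8] V. O. Munyayev *et al.*, *Stability of rotatory solitary states in Kuramoto networks with inertia*, arXiv:2112.06484.

[9] J. Niehues *et al.*, *Resonant solitary states in complex networks*, arXiv:2401.06483.

[10] R. Berner, S. Yanchuk and E. Schöll, *What adaptive neuronal networks teach us about power grids*, arXiv:2006.06353.

[11] J. Sharma, I. Tiwari, D. Das and P. Parmananda, Phys. Rev. E **103**, 012214 (2021).

[12] G.-Q. Sun *et al.*, Phys. Rev. Research **7**, 023289 (2025).

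[13] R. Sarkar, S. Yadav, P. Parmananda, C. I. del Genio and S. Boccaletti, *Three-mode chimera-like states in a minimal network of active camphor ribbons*, arXiv:2611.26039.

[14] Y. Koyano *et al.*, *Relationship between the size of camphor-driven rotor and its angular velocity*, arXiv:1704.00491.

[15] Y. Koyano and H. Kitahata, *Imperfect bifurcation in the rotation of a propeller-shaped camphor rotor*, arXiv:2010.01303, Eqs. (2), (7)–(10) and (14).

[16] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, New York, 1974).

[17] H. Kitahata and Y. Koyano, *Mathematical modeling for the synchronization of two interacting active rotors*, arXiv:2302.13786.

[18] R. Braun, A. Poncet, A. Morin and D. Bartolo, *Phase coherence and disorder-induced wave propagation in micromotor arrays*, arXiv:2604.07080.

[19] J. A. Sanders, F. Verhulst and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed. (Springer, New York, 2007).
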